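\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak}

\title{Explicit eigenfunctions for all the rays\\ of the Elliptic Hall Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every ray of rational slope carries a commutative subalgebra of the Elliptic Hall Algebra, and with it a commuting family of $q$-difference operators in $N$ variables. The horizontal ray gives the Macdonald operators. For the so-called integer rays, and for $t=q^{-m}$, Mironov, Morozov and Popolitov \cite{MMP2} identified the joint eigenfunctions with the twisted Baker--Akhiezer functions of Chalykh and Etingof \cite{CE}. This leaves the problem of finding the eigenfunctions for the remaining, rational, rays and for general $t$. We solve it for every ray and every $N$. The eigenfunction is an explicit series governed by a continued fraction. It satisfies a duality that exchanges the slopes $b/a$ and $b'/a$, where $bb'\equiv 1 \bmod a$, and for $|q|<1$ it continues to a meromorphic function. It terminates exactly when $t=q^{-m}$. In that case it is a Baker--Akhiezer function, characterized by linear conditions, and the commuting family is algebraically integrable.
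\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Fix $N\ge2$ and complex numbers $\hbar,\kappa$. We write $q^u=e^{\hbar u}$ and $t^u=q^{\kappa u}$, and assume throughout that
\begin{equation}
\hbox{none of $q$, $t$, $q/t$ is a root of unity.}
\label{I.1}
\end{equation}
Our operators act on functions of $z=(z_1,\ldots,z_N)$. We set $x_i=q^{z_i}$ and denote by $T_i$ the shift $z_i\to z_i+1$. Let $\cS$ be the algebra generated by the four operators
\begin{equation}
P_{0,\pm1}=\sum_{i=1}^N x_i^{\pm1},
\qquad
P_{\pm1,0}=\sum_{i=1}^N\ \prod_{j\ne i}\frac{t^{\pm1/2}x_i-t^{\mp1/2}x_j}{x_i-x_j}\ T_i^{\pm1}.
\label{I.2}
\end{equation}
This is the image of the Elliptic Hall Algebra \cite{BS} in its $N$-variable representation \cite{SV}. It contains an operator $P_{u,v}$ for each non-zero lattice point $(u,v)$. Those with co-prime indices can be computed from the rule
\begin{equation}
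P_{u+u',\,v+v'}=\tfrac1M\,[P_{u,v},P_{u',v'}]
\qquad(\hbox{for $uv'-vu'=1$, with $M=q^{1/2}-q^{-1/2}$}).
\label{I.3}
\end{equation}
For instance $P_{j+1,-1}=\frac1M[P_{j,-1},P_{1,0}]$ for all $j$, and $P_{5,-2}=\frac1M[P_{2,-1},P_{3,-1}]$.

Operators whose indices lie on one line through the origin commute. So every co-prime pair $(a,b)$ with $a\ge1$ gives a quantum integrable system, with Hamiltonians $P_{ra,-rb}$. Our problem is to find its eigenfunctions. In other words we wish to solve
\begin{equation}
P_{ra,-rb}\,K=(s_1^r+\cdots+s_N^r)\,K\qquad(\hbox{for all $r\neq0$}),
\label{I.4}
\end{equation}
where $s_i=q^{w_i}$ are spectral parameters.

Let us recall what is known. For $(a,b)=(1,0)$ this is the Macdonald system. Chalykh \cite{Cha} solved it in elementary terms for $t=q^{-m}$, and Noumi and Shiraishi \cite{NS} gave a series solution for general $t$. Chalykh and Etingof \cite{CE} then found ``twisted'' versions of Chalykh's function, again for $t=q^{-m}$. The corresponding difference operators were studied in \cite{CF} and \cite{BEF}. Mironov, Morozov and Popolitov wrote down the Hamiltonians for all the rays in \cite{MMP1}. In \cite{MMP2} they identified the twisted functions as the eigenfunctions for the \emph{integer rays}, which in our notation have $b=\pm1$. They also observed that the coefficients of these functions no longer factor. To our knowledge no solution was available for the remaining, \emph{rational}, rays.

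A multiplication by a Gaussian changes $b$ by any multiple of $a$. Thus the first new case is $(a,b)=(5,2)$. It already shows the shape of the general answer. Take $N=2$ and $t=1/q$, and put $\xi=(x_2/x_1)^{1/5}$, $\eta=(s_2/s_1)^{1/5}$. Then (\ref{I.4}) is solved by
$$
K=q^{(2z\cdot z+2z\cdot w+3w\cdot w)/10}\ (\xi\eta)^{-5/2}\ \psi_{5,2}
$$
with
\begin{equation}
\psi_{5,2}=1-q\xi^5-q\eta^5+\xi^5\eta^5
+(1-q^2)\Big(q^{-\frac35}\xi^2\eta+q^{-\frac25}\xi^4\eta^2+q^{-\frac25}\xi\eta^3+q^{-\frac35}\xi^3\eta^4\Big).
\label{I.5}
\end{equation}
Modulo $5$, the exponent of $\xi$ is twice that of $\eta$, and the exponent of $\eta$ is three times that of $\xi$. In fact $K$, as a function of $w$, is the eigenfunction for the pair $(5,3)$.

In general, choose integers $b',c$ with $bb'-ac=1$. We construct a power series $\psi_{a,b}(x,s)$ in the $a$-th roots of the ratios $x_{i+1}/x_i$ and $s_{i+1}/s_i$. Each of its coefficients is an explicit finite sum, read off from the continued fraction of $a/b$ (see (\ref{2.6})). With $\rho_i=\frac{N+1}2-i$, the function
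\begin{equation}
K(z,w)=q^{(b\,z\cdot z+2z\cdot w+b'w\cdot w)/2a}\ t^{-\rho\cdot(z+w)}\ \psi_{a,b}(x,s)
\label{I.6}
\end{equation}
then satisfies, for every non-zero $(u,v)$,
\begin{equation}
P^{(z)}_{u,v}\,K=P^{(w)}_{bu+av,\ -cu-b'v}\,K .
\label{I.7}
\end{equation}
The superscript shows the variables on which an operator acts. Equation (\ref{I.4}) is the case $(u,v)=(ra,-rb)$.

Section 1 sets up the action of $SL_2(\Z)$ on $\cS$. Section 2 proves (\ref{I.7}), together with the uniqueness, duality and convergence of $\psi_{a,b}$. In Section 3 we show that at $t=q^{-m}$ the series collapses to a polynomial, which we characterize without reference to any operator. We deduce that every ray is then algebraically integrable. Two computations with Macdonald operators are left to the Appendix. The only substantial result that we use without proof is the theorem of Noumi and Shiraishi, stated as Proposition 1.1.

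\head{Acknowledgment}
Several of the ideas used below are due to others. The action of $SL_2(\Z)$ goes back to Cherednik \cite{Che} and to Burban and Schiffmann \cite{BS}. An elementary construction of it on an algebra of plethystic operators was given by Bergeron, Garsia, Leven and Xin \cite{BGLX}. Composing kernels along a continued fraction is a familiar device in Chern--Simons and gauge theory \cite{J}, \cite{GW}. Chalykh and Etingof \cite{CE} obtained their twisted functions by a single Gaussian integration. Finally, it was Chalykh \cite{Cha} who extracted a Baker--Akhiezer function from a space of quasi-invariants by means of a difference operator.

\section{Preliminaries on the operators $P_{u,v}$.}

Let $\ve_1,\ldots,\ve_N$ be the unit vectors. For any vector $\beta$ we write $x^\beta=q^{\beta\cdot z}$ and $s^\beta=q^{\beta\cdot w}$. We denote by $\cN$ the set of non-negative integer combinations of the vectors $\ve_{i+1}-\ve_i$. Note that
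\begin{equation}
\rho\cdot\beta<0\qquad(\hbox{for $0\ne\beta\in\cN$}).
\label{1.1}
\end{equation}
A \emph{power series in $x$} will always mean a formal sum $\sum_{\beta\in\cN}f_\beta x^\beta$, that is, a power series in the ratios $x_{i+1}/x_i$. ``Setting $x=0$'' means taking the term with $\beta=0$. Adjoining all the monomials $x^\alpha$ with $\alpha\in\Z^N$ gives an integral domain, whose elements we call \emph{Laurent series}.

Every element of $\cS$ commutes with the permutations of $z$. It is a finite sum $\sum_\nu f_\nu(x)T^\nu$, where each $f_\nu$ is a Laurent polynomial divided by factors $x_i-q^nx_j$. We expand these coefficients as Laurent series whenever necessary.

We set $(u)_n=(1-u)(1-qu)\cdots(1-q^{n-1}u)$. A quotient $(\alpha u)_\infty/(\beta u)_\infty$ stands for the power series in $u$ given by the $q$-binomial theorem. We shall need the two products
\begin{equation}
\phi(x)=\prod_{i<j}\frac{(tx_j/x_i)_\infty}{(qx_j/tx_i)_\infty},
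\qquad
\mu(x)=\phi(x)^{-1}\prod_{i<j}(1-x_j/x_i).
\label{1.2}
\end{equation}

For an array $\theta=(\theta_{ij})_{1\le i<j\le N}$ of non-negative integers let
$$
B_\theta(s)=
\prod_{1\le i<j\le k\le N}\frac{(q^{d}ts_j/s_i)_{\theta_{ik}}}{(q^{d+1}s_j/s_i)_{\theta_{ik}}}
\prod_{1\le i\le j<k\le N}\frac{(q^{d-\theta_{jk}+1}s_j/ts_i)_{\theta_{ik}}}{(q^{d-\theta_{jk}}s_j/s_i)_{\theta_{ik}}},
$$
where in each factor $d=\sum_{l>k}(\theta_{il}-\theta_{jl})$. The Noumi--Shiraishi series is
\begin{equation}
\psi(x,s)=\prod_{i<j}\frac{(qs_j/s_i)_\infty}{(qs_j/ts_i)_\infty}\ \sum_\theta B_\theta(s)\prod_{i<j}(x_j/x_i)^{\theta_{ij}},
\label{1.3}
\end{equation}
viewed as a power series in $x$ and $s$. Its constant term is $1$. We also set
\begin{equation}
F(z,w)=q^{z\cdot w}\,t^{-\rho\cdot(z+w)}\,\psi(x,s).
\label{1.4}
\end{equation}

\head{Proposition 1.1 \rm\cite{NS}}
\emph{The series $\psi$ has the following properties.}
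\begin{itemize}
\item[(i)] \emph{For $1\le r\le N$ the Macdonald operator
$$
\mathcal D_r=\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{t^{1/2}x_i-t^{-1/2}x_j}{x_i-x_j}\ \prod_{i\in I}T_i
$$
satisfies $\mathcal D_r^{(z)}F=e_r(s)F$, where $e_r$ is the elementary symmetric function.}
\item[(ii)] $\psi(x,s)=\psi(s,x)$.
\item[(iii)] $\psi(x,s)=\phi(x)\phi(s)\cdot\big(\psi(x,s)\big|_{t\to q/t}\big)$.
\item[(iv)] \emph{Let $|q|<1$ and $E(x)=\prod_{i<j}(qx_j/tx_i)_\infty$. Then $E(x)E(s)\psi(x,s)$ is an entire function of the ratios $x_{i+1}/x_i$ and $s_{i+1}/s_i$.}
\end{itemize}

Since $P_{1,0}=\mathcal D_1$ and $P_{-1,0}=\mathcal D_{N-1}\mathcal D_N^{-1}$, parts (i) and (ii) give
\begin{equation}
P^{(z)}_{\pm1,0}F=P^{(w)}_{0,\pm1}F,
\qquad
P^{(z)}_{0,\pm1}F=P^{(w)}_{\pm1,0}F .
\label{1.5}
\end{equation}

We need the action of $SL_2(\Z)$ with its exact normalization, and in a form tied to $F$. We therefore derive it from (\ref{1.5}). Let
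$$
g(z)=q^{z\cdot z/2},\qquad \Delta(z)=t^{2\rho\cdot z}\mu(x).
$$
For a difference operator $A=\sum f_\nu T^\nu$ with Laurent series coefficients set
\begin{equation}
\tau(A)=g^{-1}Ag,\qquad A^\dagger=\Delta^{-1}\Big(\sum_\nu T^{-\nu}\circ f_\nu\Big)\Delta .
\label{1.6}
\end{equation}
Clearly $\tau$ is an automorphism, $\dagger$ is an anti-involution, and $\tau(A)^\dagger=\tau^{-1}(A^\dagger)$.

\head{Proposition 1.2}
\emph{The maps $\tau^{\pm1}$ and $\dagger$ preserve $\cS$, and we have $P_{0,\pm1}^\dagger=P_{0,\pm1}$ and $P_{\pm1,0}^\dagger=P_{\mp1,0}$. Moreover there is an anti-involution $*$ of $\cS$ that exchanges $P_{\pm1,0}$ with $P_{0,\pm1}$, and}
\begin{equation}
A^{(z)}F=(A^*)^{(w)}F\qquad(\hbox{for all $A\in\cS$}).
\label{1.7}
\end{equation}

\head{Proof}
The map $\tau$ fixes $P_{0,\pm1}$. For $\epsilon,\delta\in\{1,-1\}$ we have $\tau^{\epsilon\delta}(T_i^\epsilon)=q^{\epsilon\delta/2}x_i^\delta T_i^\epsilon$ and $[T_i^\epsilon,x_i^\delta]=(q^{\epsilon\delta}-1)x_i^\delta T_i^\epsilon$. Hence
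\begin{equation}
\tau^{\epsilon\delta}(P_{\epsilon,0})=\tfrac{\epsilon\delta}M\,[P_{\epsilon,0},P_{0,\delta}],
\label{1.8}
\end{equation}
and $\tau^{\pm1}$ preserve $\cS$.

Next put
\begin{equation}
\zeta(u)=\frac{t^{1/2}-t^{-1/2}u}{1-u},\qquad
A_i=\prod_{j\ne i}\zeta(x_j/x_i),\qquad \bar A_i=\prod_{j\ne i}\zeta(x_i/x_j),
\label{1.9}
\end{equation}
so that $P_{1,0}=\sum A_iT_i$ and $P_{-1,0}=\sum\bar A_iT_i^{-1}$. Consider the quotient $\Delta(z+\ve_i)/\Delta(z)$. An index $j>i$, with $u=x_j/x_i$, contributes to it the factor
$$
t\,\frac{1-u/q}{1-u}\cdot\frac{1-u/t}{1-tu/q}=\frac{\zeta(u)}{\zeta(q/u)} .
$$
An index $j<i$, with $u=x_i/x_j$, contributes
$$
t^{-1}\,\frac{1-qu}{1-u}\cdot\frac{1-tu}{1-qu/t}=\frac{\zeta(1/u)}{\zeta(qu)} .
$$
So the quotient equals $A_i(z)/\bar A_i(z+\ve_i)$. This says that $P_{1,0}^\dagger=P_{-1,0}$, and the other claims about $\dagger$ follow.

Finally let $A$ be a non-commutative polynomial in the four generators. Let $A^*$ be obtained by reversing each word and exchanging $P_{\pm1,0}$ with $P_{0,\pm1}$. Operators in $z$ commute with operators in $w$, so (\ref{1.5}) gives (\ref{1.7}). It remains to see that $A^*$ is the zero operator whenever $A$ is. Write $A^*=\sum f_\nu T^\nu$. If $A=0$, then (\ref{1.7}) reads
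$$
\sum_\nu f_\nu(s)\,t^{-\rho\cdot\nu}\,x^\nu\,\psi(x,q^\nu s)=0 .
$$
Suppose that some $f_\nu\ne0$, and choose such a $\nu$ with $\rho\cdot\nu$ maximal. By (\ref{1.1}) the coefficient of $x^\nu$ is $f_\nu(s)t^{-\rho\cdot\nu}\psi(0,q^\nu s)$, which is not zero. This contradiction finishes the proof.

\medskip
The formula $\sigma(A)=(A^*)^\dagger$ now defines an automorphism of $\cS$. It permutes the generators in the cycle
$$
P_{1,0}\to P_{0,1}\to P_{-1,0}\to P_{0,-1}\to P_{1,0}.
$$

\head{Theorem 1.1}
\emph{There is an action of $SL_2(\Z)$ on $\cS$ in which $\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ acts by $\sigma$ and $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ acts by $\tau$.}

\head{Proof}
Defining relations for these two generators are $\sigma^4=1$, $\sigma^2\tau=\tau\sigma^2$ and $(\sigma\tau)^3=1$. The first is clear. The second holds because $\sigma^2$ is conjugation by the substitution $z\to-z$, which fixes $g$. For the third, (\ref{1.8}) shows that $\sigma\tau$ acts as follows:
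$$
P_{0,1}\ \longrightarrow\ P_{-1,0}\ \longrightarrow\ \tfrac1M[P_{0,-1},P_{1,0}]=\tau^{-1}(P_{1,0})\ \longrightarrow\ P_{0,1}.
$$
So $(\sigma\tau)^3$ fixes $P_{0,1}$ and $P_{-1,0}$. Since it commutes with $\sigma^2$, it fixes the other two generators as well.

\medskip
To reach the indices that are not co-prime we need one more fact, proved in the Appendix.

\head{Proposition 1.3}
\emph{For every $r\ge1$, multiplication by $p_r(x)=x_1^r+\cdots+x_N^r$ belongs to $\cS$.}

\head{Definition 1.1}
\emph{Given a co-prime pair $(u,v)$ and $r\ge1$, choose $\gamma\in SL_2(\Z)$ with second column $(u,v)$ and set $P_{ru,rv}=\gamma\big(p_r(x)\big)$.}

\medskip
The matrix $\gamma$ is unique up to a right factor $\tau^j$, and $\tau$ fixes $p_r(x)$. So this definition is unambiguous. It agrees with (\ref{I.2}), it gives $P_{0,-r}=\sum x_i^{-r}$, and it shows that operators on one line commute. Rule (\ref{I.3}) is the image of $[P_{1,0},P_{0,1}]=MP_{1,1}$ under a suitable $\gamma$. Up to scalar factors this is also the definition used in \cite{SV}.

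By construction
\begin{equation}
\sigma(P_{u,v})=P_{-v,u},\qquad \tau(P_{u,v})=P_{u,v+u}.
\label{1.10}
\end{equation}
Conjugation by $\dagger$ inverts both $\sigma$ and $\tau$, just as conjugation by ${\rm diag}(-1,1)$ inverts their matrices. Since $\dagger$ fixes $p_r(x)$, we get $P_{u,v}^\dagger=P_{-u,v}$. Combining this with (\ref{1.10}) gives
\begin{equation}
P_{u,v}^*=P_{v,u}.
\label{1.11}
\end{equation}

\section{The kernel attached to a continued fraction.}

Let $\bk=(k_1,\ldots,k_n)$ be a sequence of integers with $n\ge1$. Let $C$ be the tridiagonal matrix with diagonal $\bk$ and with $-1$ on the two neighboring diagonals. We call $\bk$ \emph{admissible} if $C$ is positive definite. This holds, for instance, if all $k_i\ge2$.

For $1\le i\le n+1$ let $L_i$ be the principal minor of $C$ on the indices smaller than $i$. For $0\le i\le n$ let $R_i$ be the principal minor on the indices larger than $i$. These are positive integers. With $L_0=R_{n+1}=0$, both sequences satisfy
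\begin{equation}
u_{i+1}=k_iu_i-u_{i-1}\qquad(1\le i\le n).
\label{2.1}
\end{equation}
We set $a(\bk)=\det C=L_{n+1}=R_0$, $b(\bk)=R_1$ and $b'(\bk)=L_n$. Then
\begin{equation}
\frac{a(\bk)}{b(\bk)}=k_1-\cfrac1{k_2-\cfrac1{\ddots-\cfrac1{k_n}}}\ ,
\qquad\quad
(C^{-1})_{ij}=\frac{L_iR_j}{a(\bk)}\quad(\hbox{for $i\le j$}).
\label{2.2}
\end{equation}
Every fraction greater than $1$ has such an expansion with all $k_i\ge2$, and $\bk=(1)$ is admissible. So for every co-prime pair $(a,b)$ with $a\ge1$ there is an admissible $\bk$ with
\begin{equation}
a(\bk)=a,\qquad b(\bk)\equiv b\ \bmod a.
\label{2.3}
\end{equation}

Introduce vectors $y_1,\ldots,y_n$, put $y_0=z$ and $y_{n+1}=w$, and let $X_i=q^{y_i}$ be the corresponding alphabets. Thus $X_0=x$ and $X_{n+1}=s$. We wish to integrate over $y_1,\ldots,y_n$ the product
\begin{equation}
F(y_0,y_1)\prod_{i=1}^n\Delta(y_i)\,g(y_i)^{-k_i}\,F(y_i,y_{i+1}).
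\label{2.4}
\end{equation}
The factors $t^{\rho\cdot y_i}$ cancel for $1\le i\le n$. So (\ref{2.4}) equals $W\Theta$, where
$$
W=t^{-\rho\cdot(z+w)}\ q^{\,z\cdot y_1+w\cdot y_n-\frac12\sum_{i,j}C_{ij}\,y_i\cdot y_j}
$$
and
\begin{equation}
\Theta=\psi(X_0,X_1)\prod_{i=1}^n\mu(X_i)\,\psi(X_i,X_{i+1})
=\sum_{\beta_0,\ldots,\beta_{n+1}\in\cN}\Theta_{\beta_0,\ldots,\beta_{n+1}}\,X_0^{\beta_0}\cdots X_{n+1}^{\beta_{n+1}} .
\label{2.5}
\end{equation}
The numbers $\Theta_{\beta_0,\ldots,\beta_{n+1}}$ are given by (\ref{1.2}) and (\ref{1.3}). They depend on $\bk$ only through its length.

\head{Definition 2.1}
\emph{For an admissible $\bk$ with $a(\bk)=a$ we set}
\begin{equation}
\psi_\bk(x,s)=\sum_{\beta_0,\ldots,\beta_{n+1}\in\cN}\Theta_{\beta_0,\ldots,\beta_{n+1}}\
q^{\frac12\sum_{i,j=1}^n(C^{-1})_{ij}\,\beta_i\cdot\beta_j}\
x^{\frac1a\sum_{i=0}^{n+1}R_i\beta_i}\ s^{\frac1a\sum_{i=0}^{n+1}L_i\beta_i}.
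\label{2.6}
\end{equation}

Since $L_i,R_i\ge0$ and $L_i+R_i>0$, each monomial occurs in finitely many terms only. So $\psi_\bk$ is a power series in $x^{1/a}$ and $s^{1/a}$. The terms free of $x$ are those with $\beta_0=\cdots=\beta_n=0$. Therefore
\begin{equation}
\psi_\bk(0,s)=\psi(0,s)=\prod_{i<j}\frac{(qs_j/s_i)_\infty}{(qs_j/ts_i)_\infty}.
\label{2.7}
\end{equation}

We can now state our main result.

\head{Theorem 2.1}
\emph{Let $a\ge1$ and $b,b',c$ be integers with $bb'-ac=1$. Let $\bk$ be an admissible sequence satisfying (\ref{2.3}), and set
$$
K(z,w)=q^{(b\,z\cdot z+2z\cdot w+b'w\cdot w)/2a}\ t^{-\rho\cdot(z+w)}\ \psi_\bk(x,s).
$$
Then for every non-zero $(u,v)\in\Z^2$
\begin{equation}
P^{(z)}_{u,v}\,K=P^{(w)}_{bu+av,\ -cu-b'v}\,K .
\label{2.8}
\end{equation}
In particular $K$ solves (\ref{I.4}).}

\head{Proof}
Call an \emph{integrand} any product of $W$ with a Laurent series in $X_0,\ldots,X_{n+1}$. The set of integrands is stable under integer shifts of each of $y_0,\ldots,y_{n+1}$. We define a formal integral over $y_1,\ldots,y_n$, term by term, through the rule
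\begin{equation}
\int q^{-\frac12\sum C_{ij}\,y_i\cdot y_j+\sum J_i\cdot y_i}\ =\ q^{\frac12\sum (C^{-1})_{ij}\,J_i\cdot J_j}.
\label{2.9}
\end{equation}
Here the vectors $J_i$ may depend on $z$ and $w$, and factors involving only $z$ and $w$ are taken outside.

For the term $WX_0^{\beta_0}\cdots X_{n+1}^{\beta_{n+1}}$ we have $J_i=\beta_i+\delta_{i1}z+\delta_{in}w$. By (\ref{2.2}) its integral is
$$
q^{(b(\bk)\,z\cdot z+2z\cdot w+b'(\bk)\,w\cdot w)/2a}\ t^{-\rho\cdot(z+w)}
$$
times the monomial that accompanies $\Theta_{\beta_0,\ldots,\beta_{n+1}}$ in (\ref{2.6}). So the integral of any integrand is a well defined series. Let $K_\bk$ denote the integral of (\ref{2.4}).

The integral commutes with shifts of $z$ and $w$, and with multiplication by Laurent series in $x$ and $s$. Hence it commutes with $\cS$, acting on $z$ or on $w$. It is also unchanged by an integer shift $y\to y+\nu$ of the variables of integration. Indeed such a shift replaces $J$ by $J-C\nu$ and produces the factor $q^{J\cdot\nu-\frac12\nu\cdot C\nu}$, and these two changes cancel on the right of (\ref{2.9}). Comparing with (\ref{1.6}), we obtain the rule of summation by parts
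\begin{equation}
\int (A^{(y_i)}f)\,\Delta(y_i)\,h=\int f\,\Delta(y_i)\,\big((A^\dagger)^{(y_i)}h\big).
\label{2.10}
\end{equation}
We use it with $f$ the part of (\ref{2.4}) to the left of $\Delta(y_i)$ and $h$ the part to the right.

Now suppose that, under the integral, $P_{u,v}$ acts on the first argument of $F(y_{i-1},y_i)$, with $1\le i\le n$. By (\ref{1.7}) we may let $P_{u,v}^*$ act on the second argument instead. By (\ref{2.10}) this becomes $\sigma(P_{u,v})$ acting on $g(y_i)^{-k_i}F(y_i,y_{i+1})$. After moving past the Gaussian we are left with
$$
\tau^{-k_i}\sigma(P_{u,v})=P_{-v,\ u+k_iv}
$$
acting on the first argument of $F(y_i,y_{i+1})$.

Define $u_0=u$, $u_1=-v$ and continue by (\ref{2.1}). The step just described takes the index $(u_{i-1},-u_i)$ to $(u_i,-u_{i+1})$. After $n$ steps, a last use of (\ref{1.7}) and (\ref{1.11}) gives
$$
P_{u,v}^{(z)}K_\bk=P^{(w)}_{-u_{n+1},\,u_n}K_\bk .
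$$
Solving (\ref{2.1}) we find $-u_{n+1}=b(\bk)u+av$ and $u_n=-c(\bk)u-b'(\bk)v$, for some integer $c(\bk)$. The map $(u,v)\to(-u_{n+1},u_n)$ has determinant $-1$, so $b(\bk)b'(\bk)-a\,c(\bk)=1$. This proves (\ref{2.8}) when $b=b(\bk)$ and $b'=b'(\bk)$.

In general $b\equiv b(\bk)$, and hence $b'\equiv b'(\bk)$, modulo $a$. So $K$ is obtained from $K_\bk$ by multiplying by powers of $g(z)$ and $g(w)$. From $P_{u,v}\,g=g\,P_{u,v+u}$ we see that the factor $g(z)$ changes $(b,b',c)$ in (\ref{2.8}) to $(b+a,\,b',\,c+b')$. Likewise the factor $g(w)$ changes it to $(b,\,b'+a,\,c+b)$. This gives (\ref{2.8}) in all cases. For $(u,v)=(ra,-rb)$ the operator on the right is $P^{(w)}_{0,r}$, which is (\ref{I.4}).

\medskip
For large $a$ the operator $P_{a,-b}$ is a long nested commutator, and its leading behavior is hard to see directly. Theorem 2.1 lets us read it off. For $\nu\in\frac1a\Z^N$ set
$$
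\be_\nu=q^{(b\,z\cdot z+2z\cdot w)/2a}\,t^{-\rho\cdot z}\,x^\nu,
\qquad
\lambda(\nu)=\sum_{i=1}^N q^{a\nu_i}s_i .
$$
Since $q$ is not a root of unity, the linear forms $\lambda(\nu)$ are pairwise distinct.

\head{Proposition 2.1}
\emph{There are Laurent polynomials $h_{\nu,\alpha}$ in $s^{1/a}$ such that
\begin{equation}
P_{a,-b}\,\be_\nu=\lambda(\nu)\,\be_\nu+\sum_{0\neq\alpha\in\cN}h_{\nu,\alpha}\,\be_{\nu+\alpha/a}.
\label{2.11}
\end{equation}
Consequently an eigenfunction $\sum_{\beta\in\cN}f_\beta\,\be_{\beta/a}$ of $P_{a,-b}$ with eigenvalue $\lambda(0)$ is determined by $f_0$. Here the $f_\beta$ may lie in any field that contains the Laurent polynomials in $s^{1/a}$.}

\head{Proof}
Expanding the coefficients of the operator gives $P_{a,-b}\,\be_0=\sum_\alpha h_\alpha(w)\,\be_{\alpha/a}$. The $h_\alpha$ are Laurent polynomials in $s^{1/a}$, and $\alpha$ runs over finitely many translates of $\cN$ in $\Z^N$. Now $\be_\nu$ is obtained from $\be_0$ by the shift $w\to w+a\nu$. So it suffices to prove (\ref{2.11}) for $\nu=0$.

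Write $\psi_\bk=\sum_{\beta\in\cN}\psi_\beta\,x^{\beta/a}$. By Theorem 2.1
$$
\sum_{\alpha}\sum_{\beta\in\cN}h_\alpha(w+\beta)\,\psi_\beta\,\be_{(\alpha+\beta)/a}=\lambda(0)\sum_{\beta\in\cN}\psi_\beta\,\be_{\beta/a}.
$$
Suppose that $h_\alpha\neq0$ for some $\alpha\notin\cN$, and take such an $\alpha$ with $\rho\cdot\alpha$ maximal. If $\alpha=\alpha'+\beta$ with $0\ne\beta\in\cN$, then $\alpha'\notin\cN$ and $\rho\cdot\alpha'>\rho\cdot\alpha$, so $h_{\alpha'}=0$. Hence the coefficient of $\be_{\alpha/a}$ is $h_\alpha\psi_0$ on the left and $0$ on the right. This contradicts (\ref{2.7}). So only $\alpha\in\cN$ occur, and the coefficient of $\be_0$ gives $h_0=\lambda(0)$.

For the last claim, suppose that $f_0=0$ but some $f_\beta\ne0$. Taking such a $\beta$ with $\rho\cdot\beta$ maximal, we get $\lambda(\beta/a)=\lambda(0)$, which is impossible.

\head{Theorem 2.2}
\emph{The series $\psi_\bk$ is the same for all admissible $\bk$ satisfying (\ref{2.3}). We denote it by $\psi_{a,b}$. It is the only power series in $x^{1/a},s^{1/a}$ with initial term (\ref{2.7}) whose product with $\be_0$ is an eigenfunction of $P_{a,-b}$ with eigenvalue $s_1+\cdots+s_N$. Moreover}
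\begin{equation}
\psi_{a,b}(x,s)=\psi_{a,b'}(s,x)\qquad(\hbox{for $bb'\equiv1\bmod a$}).
\label{2.12}
\end{equation}

\head{Proof}
Everything except (\ref{2.12}) follows from Theorem 2.1, (\ref{2.7}) and Proposition 2.1. Reversing $\bk$ exchanges the sequences $L$ and $R$, and so exchanges $b(\bk)$ with $b'(\bk)$. By Proposition 1.1 (ii), the product $\Theta$ is unchanged when the order of its alphabets is reversed. Thus (\ref{2.12}) is visible in (\ref{2.6}).

\head{Remark 2.1}
The independence of $\bk$ is an infinite family of identities between multiple $q$-series. The first of them, $\psi_{(1)}=\psi$, is a formal version of the Macdonald--Mehta identity of Cherednik (see \cite{Che}, \cite{CE}).

\medskip
The remaining two properties of the Noumi--Shiraishi series also hold on every ray.

\head{Theorem 2.3}
\emph{We have $\psi_{a,b}=\phi(x)\phi(s)\cdot\big(\psi_{a,b}\big|_{t\to q/t}\big)$. If $|q|<1$, then $E(x)E(s)\psi_{a,b}(x,s)$ is an entire function of the variables $(x_{i+1}/x_i)^{1/a}$ and $(s_{i+1}/s_i)^{1/a}$. In particular $K$ is then meromorphic on $\C^N\times\C^N$.}

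\head{Proof}
The passage from (\ref{2.5}) to (\ref{2.6}) does not involve $t$, and it commutes with multiplication by power series in $x$ and $s$. By (\ref{1.2}) we have $\mu\,\phi^2=\mu|_{t\to q/t}$. So Proposition 1.1 (iii) gives $\Theta=\phi(x)\phi(s)\cdot(\Theta|_{t\to q/t})$, which proves the first claim.

Now let $|q|<1$. By Proposition 1.1 (iv) there is a $\delta>0$ such that $E(x)E(s)\Theta$ is holomorphic whenever the ratios of $X_1,\ldots,X_n$ have modulus at most $\delta$, those of $x$ and $s$ being arbitrary. Consider its coefficient of a monomial $X_1^{\beta_1}\cdots X_n^{\beta_n}$ of total degree $d$ in the ratios. By Cauchy's estimate it is $O(\delta^{-d})$, locally uniformly in the ratios of $x$ and $s$. In (\ref{2.6}) this coefficient is multiplied by a monomial of degree $O(d)$ and by a power of $q$. Since $C^{-1}$ is positive definite, that power has modulus at most $e^{-\epsilon d^2}$ for some fixed $\epsilon>0$. So the sum converges locally uniformly.

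\section{Baker--Akhiezer functions for the rational rays.}

If $\psi_{a,b}$ is a polynomial then so is (\ref{2.7}). Setting all its ratios but one equal to zero leaves $\sum_j\frac{(t)_j}{(q)_j}(qu/t)^j$. So termination forces $t=q^{-m}$ for some integer $m\ge1$. In this section we prove the converse. It is not apparent from (\ref{2.6}), because $\mu$ remains an infinite series at these values of $t$.

An example will show what has to happen. Take $N=2$, $t=1/q$ and $\bk=(a)$. For a moment let $x$, $s$, $u$ stand for the single ratio of each of the three alphabets. Then $\psi=1-qx-qs+xs$ and $\mu=1/(1-qu)(1-u/q)$. Partial fractions give
$$
\Theta=(x-q)(s-q)+(1-q^2)\Big(\frac1{1-u/q}-\frac{xs}{1-qu}\Big).
$$
Formula (\ref{2.6}) replaces $u^j$ by $q^{j^2/a}(xs)^{j/a}$. After this replacement the term $j$ of the second geometric series cancels the term $j+a$ of the first, and only finitely many terms survive. Rather than follow such cancellations in general, we shall build a terminating eigenfunction by other means and then appeal to uniqueness.

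From now on $\kappa=-m$ with $m\ge1$. Condition (\ref{I.1}) then says only that $q$ is not a root of unity.

\head{Definition 3.1}
\emph{An entire function $f(z)$ is called quasi-invariant if, for all $k\ne l$ and $1\le j\le m$,}
\begin{equation}
f(z+j\ve_k)=f(z+j\ve_l)\qquad\hbox{whenever $x_k=x_l$.}
\label{3.1}
\end{equation}

The condition $x_k=x_l$ defines infinitely many parallel hyperplanes. On them $q^{(z_k-z_l)/a}$ runs through all the $a$-th roots of unity. Quasi-invariant functions form a ring, which contains the symmetric Laurent polynomials in $x$. The next fact goes back to Chalykh \cite{Cha}. We give a proof in the Appendix.

\head{Proposition 3.1}
\emph{Every operator in $\cS$ maps quasi-invariant functions to quasi-invariant functions.}

\medskip
Fix $a,b,b'$ as before, and let $G=q^{(b\,z\cdot z+2z\cdot w+b'w\cdot w)/2a}$. Let $\mathbb F$ be the field of rational functions in the $s_i^{1/2a}$. We denote by $\cQ$ the $\mathbb F$-vector space of finite sums
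\begin{equation}
f=G\sum_{\alpha\in m\rho+\frac1a\Z^N}f_\alpha\,x^\alpha\qquad(f_\alpha\in\mathbb F)
\label{3.2}
\end{equation}
that are quasi-invariant in $z$ for every $w$ off the poles of the $f_\alpha$. The \emph{Newton polytope} of $f$ is the convex hull of the $\alpha$ with $f_\alpha\neq0$. Finally let $\Pi$ be the convex hull of the $N!$ permutations of $m\rho$.

\head{Theorem 3.1}
\emph{Let $t=q^{-m}$. Then $\psi_{a,b}$ is a polynomial, and the function $K$ in (\ref{I.6}) belongs to $\cQ$ and has Newton polytope $\Pi$. Up to a factor in $\mathbb F$, it is the only non-zero element of $\cQ$ whose Newton polytope lies in $\Pi$. Moreover the functions $K(z,w+\beta)$, for $\beta\in\Z^N$, form a basis of $\cQ$.}

\head{Proof}
Write $H=P_{a,-b}$. We proceed in four steps.

\medskip
\textbf{Step 1:} \emph{$\cQ$ is non-zero and stable under $H$.}
The function
$$
G\,x^{m\rho}\prod_{k\ne l}\prod_{j=1}^m(x_k-q^jx_l)
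$$
lies in $\cQ$, since for it both sides of (\ref{3.1}) vanish. If $f\in\cQ$, then $Hf$ is a sum of the form (\ref{3.2}) divided by factors $x_i-q^nx_j$. By Proposition 3.1 it is entire and quasi-invariant in $z$. So the denominators cancel and $Hf\in\cQ$.

\medskip
\textbf{Step 2:} \emph{$H$ is diagonalizable on $\cQ$.}
Let $\ell\in\mathbb R^N$ have rationally independent coordinates, and let $\pi$ be the permutation for which $\pi^{-1}\ell$ is decreasing. Then $\ell\cdot\pi\beta<0$ for $0\neq\beta\in\cN$. By the \emph{top exponent} of $f\neq0$ we mean the exponent $\alpha$ occurring in $f$ for which $\ell\cdot\alpha$ is largest.

The operator $H$ is symmetric, and $G$ is unchanged when $z$ and $w$ are permuted simultaneously. The set $m\rho+\frac1a\Z^N$ is also stable under permutations. So we may apply $\pi$ to (\ref{2.11}). The result is that $H(Gx^\alpha)$ has an expansion
\begin{equation}
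H(Gx^\alpha)=Gx^\alpha\Big(\lambda(\alpha-m\pi\rho)+\sum_{0\ne\beta\in\cN}\tilde h_{\alpha,\beta}\,x^{\pi\beta/a}\Big)
\qquad(\tilde h_{\alpha,\beta}\in\mathbb F).
\label{3.3}
\end{equation}
Suppose that $f\in\cQ$ has top exponent $\alpha$. Then no exponent of $Hf$ lies above $\alpha$, and the coefficient of $x^\alpha$ in $Hf$ is $\lambda(\alpha-m\pi\rho)f_\alpha$.

This holds for a dense set of $\ell$. So the Newton polytope of $Hf$ is contained in that of $f$. It follows that the elements of $\cQ$ with exponents in a given polytope form a finite-dimensional $H$-stable subspace. For a fixed $\ell$, such a subspace has a basis with distinct top exponents. In this basis $H$ is triangular with distinct diagonal entries. So $H$ is diagonalizable on $\cQ$, with one-dimensional eigenspaces, and its eigenvalues are among the $\lambda(\nu)$.

\medskip
\textbf{Step 3:} \emph{The eigenvectors.}
Let $f\in\cQ$ be an eigenvector with eigenvalue $\lambda(\nu)$. For every $\ell$, its top exponent $\alpha$ satisfies $\lambda(\alpha-m\pi\rho)=\lambda(\nu)$, and so $\alpha=\nu+m\pi\rho$. Thus the Newton polytope of $f$ is exactly $\nu+\Pi$.

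For $\beta\in\Z^N$, the quotient $G(z,w+\beta)/G(z,w)$ is $x^{\beta/a}$ times an element of $\mathbb F$. So $f(z,w+\beta)$ lies in $\cQ$, and it has eigenvalue $\lambda(\nu+\beta/a)$. Since $\cQ\neq0$, every $\lambda(\nu)$ therefore occurs. Let $f^0$ be an eigenvector for $\lambda(0)$. Then the $f^0(z,w+\beta)$ form a basis of $\cQ$. The elements of $\cQ$ with exponents in $\Pi$ form a subspace spanned by eigenvectors, and $\nu+\Pi\subseteq\Pi$ only for $\nu=0$. So this subspace is $\mathbb Ff^0$.

\medskip
\textbf{Step 4:} \emph{Comparison with $K$.}
The exponents of $f^0$ lie in $\Pi$, hence in $m\rho+\frac1a\cN$. Embed $\mathbb F$ in the fraction field of the ring of Laurent series in $s^{1/2a}$. Apart from the common factor $q^{b'w\cdot w/2a}$, both $f^0$ and $K$ are then eigenfunctions of the kind considered in Proposition 2.1. So $K$ is a multiple of $f^0$ by a non-zero element of that field. In particular only finitely many monomials in $x$ occur in $\psi_{a,b}$.

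The same is true of $\psi_{a,b'}$. By (\ref{2.12}), only finitely many monomials in $s$ occur in $\psi_{a,b}$. Hence $\psi_{a,b}$ is a polynomial, and the ratio $K/f^0$ lies in $\mathbb F$. All the remaining claims now follow from Step 3.

\medskip
For $a=1$ we recover the Baker--Akhiezer function of \cite{Cha}, and for $b=1$ the twisted function of \cite{CE}. In all cases the coefficients are given by the terms of (\ref{2.6}) whose exponents in $x$ and in $s$ both lie in $\Pi-m\rho$. These are finite in number.

The last assertion of Theorem 3.1 produces many more commuting operators than the $P_{ra,-rb}$. Let $\mathcal I$ be the ring of quasi-invariant Laurent polynomials in $s$. It contains the symmetric ones, and also every multiple of $\prod_{k\neq l}\prod_{j=1}^m(s_k-q^js_l)$. In particular it separates the points of a generic orbit of the symmetric group. A quantum system whose ring of integrals has this property is called \emph{algebraically integrable}.

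\head{Theorem 3.2}
\emph{Let $t=q^{-m}$. For every $f\in\mathcal I$ there is a unique difference operator $H_f$, with coefficients rational in $x$, such that
$$
H_f^{(z)}K=f(s)\,K .
$$
The map $f\to H_f$ is an injective ring homomorphism, and it sends $s_1^r+\cdots+s_N^r$ to $P_{ra,-rb}$. Thus the system attached to every ray is algebraically integrable.}

\head{Proof}
By (\ref{2.12}) we may apply Theorem 3.1 with the roles of $(z,b)$ and $(w,b')$ exchanged. Both $K$ and $f(s)$ are quasi-invariant in $w$, and hence so is their product. So there is a unique finite expansion
\begin{equation}
f(s)K(z,w)=\sum_{\beta\in\Z^N}h_\beta(z)\,K(z+\beta,w)
\label{3.4}
\end{equation}
with $h_\beta$ rational in the $x_i^{1/2a}$.

We must show that $h_\beta$ is rational in $x$. Let $\varpi=2\pi\sqrt{-1}/\hbar$, so that $q^\varpi=1$, and consider the substitution
$$
(z,w)\longrightarrow(z+\varpi\ve_j,\ w-b\varpi\ve_j).
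$$
The congruence $R_i\equiv bL_i \bmod a$ holds for $i=0,1$, and therefore for all $i$ by (\ref{2.1}). So the substitution fixes every term of (\ref{2.6}). It fixes $f(s)$, and it multiplies the prefactor in (\ref{I.6}) by a function of $w$ alone. Hence the functions $h_\beta(z+\varpi\ve_j)$ also satisfy (\ref{3.4}). By uniqueness they are equal to the $h_\beta(z)$. This holds for every $j$, so the $h_\beta$ are rational in $x$.

Set $H_f=\sum h_\beta T^\beta$. Since $H_fH_{f'}K=ff'K$, uniqueness shows that $f\to H_f$ is a homomorphism. It is injective because $K\ne0$. The image of $s_1^r+\cdots+s_N^r$ is given by (\ref{I.4}).

\medskip
We end with the closed formula of which (\ref{I.5}) is a special case.

\head{Proposition 3.2}
\emph{Let $N=2$, $t=1/q$ and $a\ge2$, and put $\xi=(x_2/x_1)^{1/a}$, $\eta=(s_2/s_1)^{1/a}$. For $1\le j\le a-1$ let $n_j$ be the remainder of $bj$ modulo $a$, and set
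$$
d_j=\frac{2(n_1+\cdots+n_{j-1})+n_j}a-j .
$$
Then}
\begin{equation}
\psi_{a,b}=1-q\xi^a-q\eta^a+\xi^a\eta^a+(1-q^2)\sum_{j=1}^{a-1}q^{d_j}\,\xi^{n_j}\eta^j .
\label{3.5}
\end{equation}

\head{Proof}
Call the right hand side $V(\xi)$. It has degree $a$ in $\xi$, and $V(0)=1-q\eta^a$ agrees with (\ref{2.7}). By Theorem 3.1 it is enough to check that $Gx^\rho V$ is quasi-invariant. This amounts to
\begin{equation}
q\,V(\omega q^{-1/a})=\omega^b\,\eta\,V(\omega q^{1/a})\qquad(\hbox{whenever $\omega^a=1$}).
\label{3.6}
\end{equation}
Put $v=\omega^b\eta$, so that $v^a=\eta^a$ and $\omega^{n_j}\eta^j=v^j$. After division by $1-q^2$ the two sides of (\ref{3.6}) become
$$
v^a+\sum_{j=1}^{a-1}q^{\,d_j+1-n_j/a}\,v^j
\qquad\hbox{and}\qquad
v+\sum_{j=1}^{a-1}q^{\,d_j+n_j/a}\,v^{j+1}.
$$
By definition $d_1+1-n_1/a=0$ and $d_{j+1}+1-n_{j+1}/a=d_j+n_j/a$. Finally $d_{a-1}+n_{a-1}/a=0$, because $n_1,\ldots,n_{a-1}$ is a rearrangement of $1,\ldots,a-1$. So the two sides agree.

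\head{Remark 3.1}
Formulas (\ref{2.6}) and (\ref{3.5}) can be compared by hand. For $(a,b)=(5,2)$ we may take $\bk=(3,2)$, so that $(L_1,L_2)=(1,3)$ and $(R_1,R_2)=(2,1)$. The ratios of $X_1$ and of $X_2$ each have coefficient $q^{-1}-q$ in $\Theta$. In (\ref{2.6}) they are replaced by $q^{2/5}\xi^2\eta$ and $q^{3/5}\xi\eta^3$. This gives the first and third terms in the parenthesis of (\ref{I.5}).

\section{APPENDIX}

\centerline{\textbf{Two computations with the operators $P_{\pm1,0}$.}}

\medskip
Both computations are of a known kind, and we include them to fix the exact hypotheses on $q$ and $t$. The first is the $N$-variable form of a basic relation of the Elliptic Hall Algebra \cite{BS}. For plethystic operators it is Theorem 1.2 of \cite{BGLX}. We keep the notation of (\ref{1.9}).

\head{Proof of Proposition 1.3}
For $k\ge1$ the operator $U_k=\sum_ix_i^kA_iT_i=q^{-k/2}\tau^k(P_{1,0})$ belongs to $\cS$. We compute $[U_k,P_{-1,0}]$. For $i\ne j$, the coefficient of $T_iT_j^{-1}$ is
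$$
x_i^k\big(A_i(z)\,\bar A_j(z+\ve_i)-\bar A_j(z)\,A_i(z-\ve_j)\big).
$$
In each product the shift only turns one factor $\zeta(x_j/x_i)$ into $\zeta(x_j/qx_i)$. So this coefficient vanishes, and the commutator is multiplication by
\begin{equation}
\sum_{i=1}^N\Big(x_i^k\prod_{j\ne i}\zeta(x_j/x_i)\,\zeta(qx_i/x_j)\ -\ (x_i/q)^k\prod_{j\ne i}\zeta(qx_j/x_i)\,\zeta(x_i/x_j)\Big).
\label{A.1}
\end{equation}

Now let
$$
\Phi(u)=\prod_{j=1}^N\zeta(x_j/u)\,\zeta(qu/x_j)
=\exp\Big(\sum_{r\ge1}(1-t^{-r})(1-t^rq^{-r})\,\frac{p_r(x)}{r\,u^r}\Big),
$$
the second form being the expansion at $u=\infty$. The finite poles of $u^{k-1}\Phi(u)$ are at $u=x_i$ and $u=x_i/q$. The sum of the residues is $(t^{1/2}-t^{-1/2})\,\zeta(q)$ times (\ref{A.1}). This sum is also the coefficient of $u^{-k}$ in the expansion at infinity. So that coefficient lies in $\cS$ for every $k\geq 1$. It equals $\frac1k(1-t^{-k})(1-t^kq^{-k})\,p_k$ plus a polynomial in $p_1,\ldots,p_{k-1}$. By (\ref{I.1}) the factor in front of $p_k$ is not zero, and induction on $k$ gives $p_k\in\cS$.

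\head{Proof of Proposition 3.1}
The operators $P_{0,\pm1}$ are multiplications by quasi-invariant functions. The substitution $z\to-z$ preserves quasi-invariance, as we see by applying (\ref{3.1}) at the point $-z-j\ve_k-j\ve_l$. It also exchanges $P_{1,0}$ and $P_{-1,0}$. So we need only treat $P_{1,0}$.

Let $f$ be quasi-invariant. The function $P_{1,0}f$ has at most simple poles, along the hyperplanes $x_k=x_l$. The residue there is a multiple of $f(z+\ve_k)-f(z+\ve_l)$, which vanishes. So $P_{1,0}f$ is entire.

By continuity it suffices to check (\ref{3.1}) at a generic point $z$ with $x_k=x_l=y$. Put $Z(y)=\prod_{i\ne k,l}\zeta(x_i/y)$. For $1\le j\le m$ we have
\begin{align*}
(P_{1,0}f)(z+j\ve_k)\ =\ &\zeta(q^{-j})\,Z(q^jy)\,f\big(z+(j+1)\ve_k\big)+\zeta(q^j)\,Z(y)\,f(z+j\ve_k+\ve_l)\\
&+\sum_{i\ne k,l}A_i(z+j\ve_k)\,f(z+\ve_i+j\ve_k).
\end{align*}
We claim that no term changes when $k$ and $l$ are exchanged. For the first term this follows from (\ref{3.1}) if $j<m$. If $j=m$ that term vanishes, because $\zeta(q^{-m})=\zeta(t)=0$. For the second term use (\ref{3.1}) at the point $z+\ve_k+\ve_l$, with $j-1$ in place of $j$. For the others use (\ref{3.1}) at $z+\ve_i$, together with the symmetry of $A_i$ in $x_k$ and $x_l$. Thus $P_{1,0}f$ is quasi-invariant.

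\end{document}
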